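\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\oth}{\overline{\theta}}
\newcommand{\ov}{\overline{v}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof of the translator theorem]{A short proof of the
translator theorem for ancient Lagrangian mean curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM$ be an exact ancient Lagrangian mean curvature flow in $\CC^n$, with
bounded Lagrangian angle and area ratios, one of whose blow-downs is a pair of
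planes with different angles. Lotay, Schulze and Sz\'ekelyhidi proved that
$\cM$ is a translator if the planes meet in a line and, for $n\geq 3$, $\cM$ is
almost calibrated. We give a short proof based on Huisken's monotonicity
formula and White's regularity theorem. It does not need the almost calibrated
condition, and it allows the planes to meet in a subspace of any positive
dimension.
\end{abstract}

\maketitle

\section{Introduction}

The conjectures of Thomas--Yau \cite{TY} and Joyce \cite{Joyce} propose
Lagrangian mean curvature flow as a way of producing special Lagrangians, and
they call for an understanding of its singularities. Neves \cite{Neves} showed
that in the zero-Maslov case the tangent flows are unions of special Lagrangian
cones. The finer structure of a singularity is recorded by ancient solutions,
which one would like to classify in terms of their blow-downs at $-\infty$.

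Lotay--Schulze--Sz\'ekelyhidi \cite{LSS} proved a basic result of this kind,
which recognises translators from a blow-down consisting of two planes. We give
a short proof of their theorem, in the following stronger form. The terms are
defined in Section~\ref{s:prelim}.

\begin{theorem}\label{thm:main}
Let $\cM$ be an ancient, smoothly immersed Lagrangian Brakke flow in $\CC^n$
which is exact and zero-Maslov, and whose area ratios and Lagrangian angle are
uniformly bounded. Suppose that one blow-down of $\cM$ is the static flow
$P_1\cup P_2$, where $P_1\neq P_2$ are Lagrangian subspaces with distinct
Lagrangian angles. Then either
\begin{enumerate}
\item $\cM$ is a translate of the static flow $P_1\cup P_2$, or
\item $\bH=\be^\perp$ on $\cM$ for some non-zero vector $\be\in P_1\cap P_2$.
\end{enumerate}
In particular, if $P_1\cap P_2\neq\{0\}$ then $\cM$ is a translator.
\end{theorem}

Theorem 1.1 of \cite{LSS} is the case where $P_1\cap P_2$ is a line and, if
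$n\geq 3$, the flow is almost calibrated. For transverse planes only (1) can
occur. This was shown by Lambert--Lotay--Schulze \cite[Proposition 4.1]{LLS},
and without the almost calibrated condition by Chang--Qiu--Zhang
\cite[Corollary 5.8]{CQZ1}. Non-trivial examples of (2) were found by
Joyce--Lee--Tsui \cite{JLT}, and Yuan \cite{Yuan} has recently classified such
translators under further hypotheses.

Our proof has two steps. The first, Proposition~\ref{prop:sheets}, says that at
large scales $\cM$ consists of two sheets, each smoothly close to a plane,
\emph{even where the planes cross}. The Lagrangian angle $\theta$ is close in
measure to one of two values, and we use exactness to show that it is close to
them pointwise. The value of $\theta$ then splits the flow into two pieces, and
White's theorem applies to each.

The second step, Proposition~\ref{prop:intersect}, is mostly linear algebra.
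The coordinate functions solve the heat equation on $\cM$. We orthonormalise
them at a large scale and pass to the limit, obtaining an affine map from each
plane to some $\RR^m$. If $\theta$ is not itself an affine function of the
coordinates, then no non-trivial combination of the limit functions is constant
on each plane. This says that the two affine maps are transverse, so the sheets
intersect, and the monotonicity formula gives (1). If $\theta$ is an affine
function of the coordinates, then differentiating gives (2).

Several of the ideas come from earlier work. From \cite{LSS} we take the plan of
looking for a linear relation between $1$, $\theta$ and the coordinates, of
comparing these functions with solutions of the heat equation on blow-downs
(see also Colding--Minicozzi \cite{CM}), and of finding a point of density two
if there is no relation. The use of the primitive $\beta$ of the Liouville form
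to tell components apart is due to Neves \cite{Neves}, and our estimate
\eqref{eq:gradh} is a simpler relative of one in \cite[\S4.1]{LSS}.
Chang--Qiu--Zhang \cite{CQZ1,CQZ2} treat transverse planes by separating the
sheets according to their height in the Legendrian lift, which amounts to using
$\beta$, and applying a local regularity theorem to each.
Lemma~\ref{lem:doubling} is a rudimentary form of Simon's three annulus
argument \cite{Simon}, and renormalising coordinates at each scale is familiar
from Cheeger--Naber \cite{CN} and Donaldson--Sun \cite{DS}.

The saving over \cite{LSS} has two sources. Since the sheets converge smoothly,
there is no singular set across which solutions must be extended, and the
linking argument, with its auxiliary solutions of the heat equation, is
replaced by the inverse function theorem. Since all coordinates are treated at
once, we never have to identify the leading term of a height function. We also
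have no need for the structure theorems of \cite{Neves,LLS}, for frequency
monotonicity, or for the logarithmic Sobolev inequality.

\section{Preliminaries}\label{s:prelim}

In this section we fix notation, state the two results on which the proof
relies, and draw the first consequences of the hypothesis on the blow-down.

\subsection{Lagrangian flows in \texorpdfstring{$\CC^n$}{Cn}}

A Brakke flow is \emph{smoothly immersed} if near each point of its support it
is a smooth immersed mean curvature flow, with multiplicity the number of
sheets. We regard such a flow $\cM$ as an $(n+1)$-manifold with a proper
immersion
\[ (\bx,t):\cM\to\CC^n\times(-\infty,0), \]
whose time slices $L_t$ move by their mean curvature $\bH$. Functions are
defined on this manifold, and integrals over $L_t$ are taken with respect to
the induced volume. A \emph{double point} is a point of spacetime with at least
two preimages. \emph{Bounded area ratios} means that the area of $L_t$ in any
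ball of radius $R$ is at most $CR^n$. This gives uniform control of Gaussian
integrals and of their tails, which we use without comment. The flow is a
\emph{translator} if $\bH=\be^\perp$ for a constant vector $\be\neq0$.

Write $\Box=\partial_t-\Delta$, where $\partial_t$ follows the normal motion.
Affine functions of $\bx$ satisfy $\Box v=0$. A \emph{zero-Maslov} and
\emph{exact} Lagrangian flow carries a Lagrangian angle $\theta$ and a
primitive $\beta$ of the Liouville form, which are smooth real functions with
\begin{equation}\label{eq:basic}
\bH=J\nabla\theta,\qquad \nabla\beta=J\bx^\perp,\qquad
\Box\theta=0,\qquad \Box f=0\quad\text{for } f:=\beta+2t\theta .
\end{equation}
The last equation is the usual normalisation of the time-dependent constants in
$\beta$; see \cite[\S6]{Neves} or \cite[Lemma 2.21]{LLS}. As in \cite{LSS},
exact flows are always taken with such a primitive. We assume that $\theta$ is
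bounded. By the maximum principle, it is equivalent to assume a uniform bound
for its variation on the slices $L_t$.

\subsection{Monotonicity and regularity}

For $X=(\bx_0,t_0)$ and $t<t_0\leq0$ set
\[
\rho_X=\frac{1}{(4\pi(t_0-t))^{n/2}}
\exp\Big(-\frac{|\bx-\bx_0|^2}{4(t_0-t)}\Big),\qquad
\bS_X=\bH+\frac{(\bx-\bx_0)^\perp}{2(t_0-t)} .
\]
We omit the subscript when $X=(0,0)$. Huisken's monotonicity formula
\cite{Huisken}, in the weighted form of \cite[Theorem 4.13]{Ecker}, states that
for $a<b<t_0$
\begin{equation}\label{eq:mono}
\int_{L_b}G\rho_X-\int_{L_a}G\rho_X
=\int_a^b\!\!\int_{L_t}\big(\Box G-G|\bS_X|^2\big)\rho_X\,dt .
\end{equation}
It holds for smooth $G$ of polynomial growth in $\bx$, provided that $\Box G$
is non-positive or is integrable against $\rho_X$. Indeed, if we cut off $G$ at
radius $R$ and integrate by parts, the error is at most a constant times
\[
\int_a^b\!\!\int_{L_t\setminus B_R}|G|\,(1+|\bx|+|\bH|)\rho_X\,dt .
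\]
This tends to zero, because the area bounds and the evolution of area give
$\int_a^b\int_{L_t\cap B_R}|\bH|^2\,dt=O(R^n)$.

If $t_0<0$, then $\int_{L_b}G\rho_X$ converges as $b\nearrow t_0$ to the sum of
the values of $G$ at the preimages of $X$. So for $G\geq0$ and any preimage $p$
of $X$,
\begin{equation}\label{eq:mean}
G(p)\leq\int_{L_a}G\rho_X+\int_a^{t_0}\!\!\int_{L_t}(\Box G)^+\rho_X\,dt .
\end{equation}

We use White's local regularity theorem in the following form.

\begin{theorem}[White \cite{White}]\label{thm:white}
There is $\epsilon_0=\epsilon_0(n)>0$ with the following property. Let $N_t$ be
a smooth, proper, $n$-dimensional mean curvature flow in an open set
$U\subset\CC^n\times(-\infty,0)$. Suppose that
$\int_{N_t}\rho_X\leq1+\epsilon_0$ for all $X=(\bx_0,t_0)\in U$ and $t<t_0$.
Then on each compact $K\subset U$ the second fundamental form of $N_t$ is
bounded in terms of $n$, $K$ and $U$.
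\end{theorem}

By interior estimates, any sequence of such flows has a subsequence which
converges locally smoothly in $U$, with multiplicity one.

\subsection{Rescalings}

For $r>0$ let $\cM^r$ be the manifold $\cM$ with the immersion
$(\bx/r,t/r^2)$, so that its slices are $L^r_t=r^{-1}L_{r^2t}$. It satisfies
\eqref{eq:basic} with the same $\theta$, and with $\beta$ and $f$ divided by
$r^2$. When we work on $\cM^r$, the symbols $\bx,t,\bH,\beta,f$ denote the
rescaled quantities.

Since $\Box\theta^2=-2|\bH|^2$, taking $G=1$ and $G=\theta^2$ in
\eqref{eq:mono} gives the scale invariant bound
\begin{equation}\label{eq:energy}
\int_{-\infty}^{t_0}\int_{L_t}\big(|\bS_X|^2+|\bH|^2\big)\rho_X\,dt\leq C,
\end{equation}
with $C$ independent of $X$. For $X=(0,0)$ the tails of this integral tend to
zero, and $\bx^\perp=2|t|(\bS-\bH)$. Hence for all $a<b<0$
\begin{equation}\label{eq:decay}
\lim_{r\to\infty}\int_a^b\!\!\int_{L^r_t}
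\big(|\bH|^2+|\bx^\perp|^2\big)\rho\,dt=0 .
\end{equation}

\subsection{Set-up}

From now on $\cM$ is as in Theorem~\ref{thm:main}. Thus for some sequence
$s_i\to\infty$ and all $t<0$, the slices $L^{s_i}_t$ converge as measures to
$P_1\cup P_2$ with multiplicity one. The angles of the blow-down are given by
the next lemma. It is well known (compare \cite[Theorem A]{Neves} and
\cite[Theorem 3.1]{LLS}), and we include a proof for completeness.

\begin{lemma}\label{lem:angles}
After passing to a subsequence, there are constants $\oth_1,\oth_2$ such that
for all $g\in C(\RR)$ and $\varphi\in C_c(\CC^n)$
\[
\int_{L^{s_i}_{-1}}g(\theta)\varphi\to
g(\oth_1)\int_{P_1}\varphi+g(\oth_2)\int_{P_2}\varphi .
\]
\end{lemma}

\begin{proof}
By monotonicity and Theorem~\ref{thm:white}, the convergence of the flows is
smooth away from $Z=P_1\cap P_2$, and thin neighbourhoods of $Z$ have locally
small area. Along a subsequence, $\theta$ converges to a constant, independent
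of time, on each component of $P_j\setminus Z$. This suffices unless $Z$ is a
hyperplane in $P_j$. In that case let $\nu_j\in P_j$ be a unit normal to $Z$,
and let $b_j$ be the jump of the limit in the direction $\nu_j$. For a smooth
compactly supported vector field $Y$ on $\CC^n$,
\[
\int_{L^{s_i}_t}\theta\,\Div_{L^{s_i}_t}Y
=-\int_{L^{s_i}_t}\langle\nabla\theta+\theta\bH,Y\rangle .
\]
Integrating over $t\in[-2,-1]$ and using \eqref{eq:decay}, we obtain
$\int_Z\langle b_1\nu_1+b_2\nu_2,Y\rangle=0$ in the limit. Since $\nu_1,\nu_2$
are linearly independent, $b_1=b_2=0$.
\end{proof}

Our hypothesis is that $\oth_1\neq\oth_2$, say $\gamma:=\oth_2-\oth_1>0$. The
functions
\[
u_1=\frac{\oth_2-\theta}{\gamma},\qquad u_2=\frac{\theta-\oth_1}{\gamma}
\]
solve the heat equation and have sum $1$. They will play the role of indicator
functions of the two sheets.

\begin{lemma}\label{lem:weights}
We have $0\leq u_j\leq1$, and $\int_{L_t}u_j\rho_X\leq1$ for all
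$X=(\bx_0,t_0)$ and $t<t_0\leq0$. Moreover, as $t\to-\infty$,
\[ \int_{L_t}u_j\rho\to1,\qquad \int_{L_t}u_1u_2\,\rho\to0 . \]
\end{lemma}

\begin{proof}
Let $g$ be a smooth function with $g\geq0$ and $g''\geq0$ on the range of
$\theta$. Then $\Box g(\theta)\leq0$, so $\int_{L_t}g(\theta)\rho_X$ is
non-increasing in $t$. We compute its limit at $-\infty$ along the times
$-s_i^2$. After rescaling by $s_i$ the centre $X$ tends to $(0,0)$, so by
Lemma~\ref{lem:angles}
\[
\int_{L_t}g(\theta)\rho_X\nearrow g(\oth_1)+g(\oth_2)
\quad\text{as }t\searrow-\infty .
\]
Choosing $g$ with zero set $[\oth_1,\oth_2]$ shows that $\theta$ takes values
in this interval, that is, $0\leq u_j\leq1$. We may therefore take
$g(\theta)=u_j$ and $g(\theta)=u_1^2$. As $u_1u_2=u_1-u_1^2$, this gives the
remaining claims.
\end{proof}

\section{Separation of the sheets}

In this section we show that rescalings of $\cM$ converge smoothly, as
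immersions, to pairs of planes. This is the only place where exactness is used.
We first check that $f=\beta+2t\theta$ is small in measure at large scales.

\begin{lemma}\label{lem:f}
For every $\epsilon>0$ we have
$\int_{L_s\cap\{|f|\geq\epsilon|s|\}}\rho\to0$ as $s\to-\infty$.
\end{lemma}

\begin{proof}
Let $g(y)=y^2/(1+y^2)$, so that $0\leq g\leq1$ and $|g''|\leq2$. Fix $s<T<0$
and put $G=g(f/s)$. By \eqref{eq:basic} we have $|\nabla f|=2|t||\bS|$, and so
$|\Box G|\leq8|\bS|^2$ for $t\geq s$. Thus \eqref{eq:mono} gives
\[
\int_{L_s}g(f/s)\rho\leq\int_{L_T}g(f/s)\rho
+9\int_{-\infty}^T\int_{L_t}|\bS|^2\rho\,dt .
\]
For fixed $T$, the first term on the right tends to zero as $s\to-\infty$, by
dominated convergence. The second tends to zero as $T\to-\infty$, by
\eqref{eq:energy}.
\end{proof}

The next result is the key estimate. It uses a solution $h$ of the heat
equation which vanishes at a given point and has little energy as seen from
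that point, but which is bounded away from zero on most of one of the sheets.

\begin{proposition}\label{prop:pointwise}
For every $R>0$, the supremum of $u_1u_2$ over $L_t\cap B_{R\sqrt{-t}}$ tends
to zero as $t\to-\infty$.
\end{proposition}

\begin{proof}
Let $r_i\to\infty$, write $L^i_t=L^{r_i}_t$, and let $p_i\in\cM^{r_i}$ be a
preimage of $X_i=(\bx_i,-1)$, where $|\bx_i|\leq R$. It suffices to show that
$u_1u_2(p_i)\to0$ along a subsequence. On $\cM^{r_i}$ define
\[ h=f+2\theta-\beta(p_i)=\beta-\beta(p_i)+2(t+1)\theta . \]
Then $\Box h=0$, $h(p_i)=0$ and $|\nabla h|\leq|\bx^\perp|+2|t+1||\bH|$. We
claim that
\begin{equation}\label{eq:gradh}
\int_{-2}^{-1}\!\!\int_{L^i_t}|\nabla h|^2\rho_{X_i}\,dt\to0 .
\end{equation}
Fix $\delta\in(0,1)$. For $t\in[-2,-1-\delta]$ we have
$\delta\leq-1-t\leq|t|/2$. Together with
$|\bx-\bx_i|^2\geq\frac12|\bx|^2-R^2$, this gives
\begin{equation}\label{eq:kernels}
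\rho_{X_i}\leq C(\delta,R)\,\rho .
\end{equation}
So the contribution of these times tends to zero by \eqref{eq:decay}. For the
remaining times we use $\int_{L^i_t}|\bx|^2\rho_{X_i}\leq C(R)$ and
\eqref{eq:energy}, which bound their contribution by $C(R)\delta+C\delta^2$.
Since $\delta$ is arbitrary, \eqref{eq:gradh} follows.

The two numbers $c_j=2\oth_j-\beta(p_i)$ differ by $2\gamma$. Along a
subsequence we can therefore fix $j$ with $|c_j|\geq\gamma$. Choose a smooth
$\chi:\RR\to[0,1]$ supported in $(-\gamma/2,\gamma/2)$ with $\chi(0)=1$, and
let $G=u_j\chi(h)$. Then
\[
|\Box G|=\big|u_j\chi''(h)|\nabla h|^2
+2\chi'(h)\langle\nabla u_j,\nabla h\rangle\big|
\leq C\big(|\nabla h|^2+|\bH||\nabla h|\big).
\]
By \eqref{eq:gradh}, \eqref{eq:energy} and the Cauchy--Schwarz inequality,
$\int_{-2}^{-1}\int_{L^i_t}|\Box G|\rho_{X_i}\,dt\to0$. Hence \eqref{eq:mean}
and \eqref{eq:kernels} give
\begin{equation}\label{eq:ujp}
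u_j(p_i)=G(p_i)\leq C(R)\int_{L^i_{-2}}G\rho+o(1).
\end{equation}

Now $h=c_j+f+2(\theta-\oth_j)$ and $|\theta-\oth_j|=\gamma(1-u_j)$. Wherever
$\chi(h)\neq0$ we must therefore have $|f|\geq\gamma/4$ or $1-u_j\geq1/8$. It
follows that
\[ G\leq\mathbf{1}_{\{|f|\geq\gamma/4\}}+8u_1u_2 . \]
By Lemmas~\ref{lem:f} and~\ref{lem:weights}, the right-hand side of
\eqref{eq:ujp} tends to zero. Thus $u_1u_2(p_i)\leq u_j(p_i)\to0$.
\end{proof}

We call the disjoint sets $\{u_1>1/2\}$ and $\{u_2>1/2\}$ the first and second
\emph{sheets} of the flow.

\begin{proposition}\label{prop:sheets}
Every sequence $r_i\to\infty$ has a subsequence along which, for $j=1,2$, the
$j$th sheet of $\cM^{r_i}$ converges to a static $n$-dimensional subspace
$P_j'$. The convergence is smooth, with multiplicity one, on compact subsets of
$\CC^n\times(-\infty,0)$.
\end{proposition}

\begin{proof}
Let $U=B_R\times(-R,-1/R)$. By Proposition~\ref{prop:pointwise}, $u_1u_2\to0$
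uniformly on the part of $\cM^{r_i}$ in $U$. So for large $i$ each sheet is
both open and closed in this part, and is itself a smooth proper flow in $U$.
Moreover $u_j\to1$ uniformly on the $j$th sheet in $U$, so by
Lemma~\ref{lem:weights} the Gaussian integrals of this flow are at most
$1+o(1)$.

By Theorem~\ref{thm:white} and a diagonal argument with $R\to\infty$, each
sheet converges along a subsequence, smoothly and with multiplicity one, to a
properly embedded flow in $\CC^n\times(-\infty,0)$. The limit is non-empty
because $\int_{L^{r_i}_t}u_j\rho\to1$, and it satisfies $\bH=\bx^\perp=0$ by
\eqref{eq:decay}. It is therefore a static cone which is smooth at the origin,
that is, a subspace.
\end{proof}

We will not need to know how the $P_j'$ are related to the $P_j$, or to each
other.

\section{The heat equation}

In this section we show that the sheets intersect unless $\theta$ is an affine
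function of $\bx$. Let $V$ be the finite-dimensional space of functions on
$\cM$ spanned by $1$, $\theta$ and the coordinate functions. Its elements solve
the heat equation. For $v\in V$ and $r>0$ set
\[ \|v\|_r^2=\int_{L_{-r^2}}v^2\rho . \]
This is non-decreasing in $r$ by \eqref{eq:mono}, and $\|v\|_r\leq C_v(1+r)$.
We also regard $v$ as a function on each $\cM^r$, without changing its values.

\subsection{Limits and doubling}

\begin{lemma}\label{lem:limit}
Let $r_i\to\infty$, and suppose that $v_i\in V$ satisfy
$\|v_i\|_{2^kr_i}\leq C3^k$ for all integers $k\geq0$. Then along a subsequence
as in Proposition~\ref{prop:sheets}, the $v_i$ converge locally smoothly on the
$j$th sheet of $\cM^{r_i}$ to a time-independent affine function $\ov_j$ on
$P_j'$. For every $s>0$,
\begin{equation}\label{eq:normlimit}
\|v_i\|_{sr_i}^2\to\sum_{j=1}^2\big(\ov_j(0)^2+2s^2|\nabla\ov_j|^2\big).
\end{equation}
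\end{lemma}

\begin{proof}
Let $p\in\cM$ be a preimage of $X=(\bx_0,t_0)$, where $|\bx_0|\leq r$ and
$t_0\geq-r^2$. For $v\in V$, apply \eqref{eq:mean} to the subsolution
$(v^2+\epsilon)^{1/2}$ and let $\epsilon\to0$. This gives
\[
|v(p)|\leq\int_{L_{-4r^2}}|v|\rho_X
\leq\|v\|_{2r}\Big(\int_{L_{-4r^2}}\frac{\rho_X^2}{\rho}\Big)^{1/2}
\leq C\|v\|_{2r}.
\]
For the last step, rescale to $r=1$, where
$\rho_X^2/\rho\leq Ce^{-|\bx-\bx_0|^2/8+|\bx|^2/16}$. Taking $r=2^kr_i$, we
deduce that on $\cM^{r_i}$
\begin{equation}\label{eq:growth}
|v_i|\leq C\big(1+|\bx|+|t|^{1/2}\big)^\alpha,\qquad\alpha=\log_23<2 .
\end{equation}

By Proposition~\ref{prop:sheets} and interior estimates, a subsequence
converges on the $j$th sheet to an ancient solution $\ov_j$ of the heat
equation on $P_j'$, which also satisfies \eqref{eq:growth}. At any point, the
interior estimate on a backward parabolic cylinder of large radius $R$ gives
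$|D^2\ov_j|=O(R^{\alpha-2})$. So $D^2\ov_j=0$, and hence $\partial_t\ov_j=0$.
Finally, \eqref{eq:growth} lets us pass to the limit in the Gaussian integrals
at time $-s^2$, and evaluating them on the $P_j'$ gives \eqref{eq:normlimit}.
\end{proof}

\begin{lemma}\label{lem:doubling}
There is $r_0>0$ such that, for all $r\geq r_0$, $\|\cdot\|_r$ is a norm on $V$
and $\|v\|_{2r}\leq3\|v\|_r$ for all $v\in V$.
\end{lemma}

\begin{proof}
The null spaces of the seminorms $\|\cdot\|_r$ decrease as $r$ increases, and
their intersection is zero. As $\dim V<\infty$, they vanish for large $r$.

Suppose that $\|v_i\|_{2r_i}>3\|v_i\|_{r_i}$ for some $v_i\in V$ and
$r_i\to\infty$. For each $i$, the sequence $3^{-k}\|v_i\|_{2^kr_i}$, $k\geq0$,
tends to zero, so it attains its maximum at some $k_i$, and $k_i\geq1$. Put
$R_i=2^{k_i}r_i$ and normalise so that $\|v_i\|_{R_i}=1$. Then
\[ \|v_i\|_{2^kR_i}\leq3^k\quad\text{for all }k\geq-1 . \]
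Lemma~\ref{lem:limit} applies at the scales $R_i$. Comparing $s=1$ with $s=1/2$
in \eqref{eq:normlimit} gives $\lim\|v_i\|_{R_i/2}\geq1/2$ along a subsequence.
This contradicts $\|v_i\|_{R_i/2}\leq1/3$.
\end{proof}

\subsection{The intersection argument}

\begin{proposition}\label{prop:intersect}
Either $\theta=a+\langle\xi,\bx\rangle$ on $\cM$ for some $a\in\RR$ and
$\xi\in\CC^n$, or $\cM$ has a double point.
\end{proposition}

\begin{proof}
Let $A\subset V$ be the space of restrictions to $\cM$ of affine functions of
$\bx$, and suppose that $\theta\notin A$. Let $W$ be a complement of the
constants in $A$, and let $m=\dim W$. Then
\[ V=W\oplus\Span\{1,\theta\}=W\oplus\RR u_1\oplus\RR u_2 . \]
Since $\|\cdot\|_{r_0}$ is a norm on this finite-dimensional space, there is a
constant $C$ such that, for all $v\in W$ and $a_1,a_2\in\RR$,
\begin{equation}\label{eq:indep}
|a_1|+|a_2|\leq C\|v-a_1u_1-a_2u_2\|_r
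\end{equation}
when $r=r_0$. The norms are non-decreasing in $r$, so \eqref{eq:indep} holds
for all $r\geq r_0$ with the same constant.

Take any sequence $r_i\to\infty$ with $r_i\geq r_0$, and let
$\Phi_i:\cM\to\RR^m$ be a map whose components form an orthonormal basis of $W$
for $\|\cdot\|_{r_i}$. By Lemmas~\ref{lem:doubling} and~\ref{lem:limit}, along
a subsequence the $\Phi_i$ converge on the $j$th sheet of $\cM^{r_i}$ to an
affine map $\overline\Phi_j:P_j'\to\RR^m$. We claim that the affine map
\[
\Psi:P_1'\times P_2'\to\RR^m,\qquad
\Psi(p,q)=\overline\Phi_1(p)-\overline\Phi_2(q)
\]
is surjective. If not, then $\langle\zeta,\Psi\rangle$ is constant for some
unit vector $\zeta\in\RR^m$, and so $\langle\zeta,\overline\Phi_j\rangle$ is a
constant $a_j$ for $j=1,2$. Let $v_i=\langle\zeta,\Phi_i\rangle\in W$, so that
$\|v_i\|_{r_i}=1$. The functions $v_i-a_1u_1-a_2u_2$ satisfy the hypothesis of
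Lemma~\ref{lem:limit} and converge to zero on both sheets. Hence
\[ \|v_i-a_1u_1-a_2u_2\|_{r_i}\to0 . \]
By \eqref{eq:indep} we get $a_1=a_2=0$. But then $\|v_i\|_{r_i}\to0$, a
contradiction. This proves the claim.

Write the two sheets of $L^{r_i}_{-1}$ as graphs over larger and larger balls
in $P_1'$ and $P_2'$. In these parametrisations the maps
$(p,q)\mapsto\Phi_i(p)-\Phi_i(q)$ converge to $\Psi$ locally in $C^1$. Restrict
them to an $m$-dimensional subspace on which $\Psi$ is bijective. By the
inverse function theorem they have a zero for large $i$. So there are points
$p,q$, on different sheets of the same time slice, with $\Phi_i(p)=\Phi_i(q)$.
The components of $\Phi_i$ and the constants span $A$, and therefore
$\bx(p)=\bx(q)$.
\end{proof}

\section{Proof of the main theorem}

It remains to identify the flow in the two cases of
Proposition~\ref{prop:intersect}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
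Suppose first that $\theta=a+\langle\xi,\bx\rangle$ on $\cM$. Then $\xi\neq0$,
because $\oth_1\neq\oth_2$. Setting $\be=J\xi$, we have
\[ \bH=J\nabla\theta=J(\xi^\top)=\be^\perp . \]
The function $\langle\xi,\bx\rangle$ is bounded on $\cM$, so it vanishes on the
blow-down $P_1\cup P_2$. As the $P_j$ are Lagrangian, this means that
$\be\in P_1\cap P_2$. Thus (2) holds.

Otherwise $\cM$ has a double point $X=(\bx_0,t_0)$. The non-increasing function
$t\mapsto\int_{L_t}\rho_X$ is at most $2$ by Lemma~\ref{lem:weights}, and its
limit as $t\nearrow t_0$ is at least $2$. So it is constant, and $\bS_X=0$ for
$t<t_0$ by \eqref{eq:mono}. In other words $L_t=\bx_0+\sqrt{t_0-t}\,\Sigma$ for
a fixed $\Sigma$. Blowing down shows that $\Sigma=P_1\cup P_2$, so
\begin{equation}\label{eq:static}
L_t=\bx_0+(P_1\cup P_2)
\end{equation}
for $t<t_0$.

Let $T\leq0$ be the supremum of the times of double points. By the argument
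just given the flow is static before each double point, so \eqref{eq:static}
holds for all $t<T$. Suppose that $T<0$. An affine function vanishing on the
affine subspace $E=\bx_0+P_1+P_2$ vanishes on $L_t$ for $t<T$, and hence for
all $t$, by the monotonicity of $\|\cdot\|_r$. So the whole flow lies in $E$.
Since the flow is smooth and proper, \eqref{eq:static} also holds at $t=T$. The
two branches of $L_T$ through $\bx_0$ are transverse as submanifolds of $E$, so
they continue to intersect for a short time after $T$. This contradicts the
definition of $T$. Hence $T=0$, and (1) holds.

Finally, in case (1) we have $\bH=0=\be^\perp$ for every $\be\in P_1\cap P_2$.
So in both cases $\cM$ is a translator if $P_1\cap P_2\neq\{0\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CQZ1} S.-C. Chang, H. Qiu and L. Zhang, \emph{Blow-downs and rigidity
of ancient solutions to the Legendrian mean curvature flow}, arXiv:2612.01724.

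\bibitem{CQZ2} S.-C. Chang, H. Qiu and L. Zhang, \emph{Two-plane tangent flows
and angle concentration for Legendrian and Lagrangian mean curvature flow},
arXiv:2612.01630.

\bibitem{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds
and the codimension 4 conjecture}, Ann. of Math. (2) \textbf{182} (2015),
1093--1165.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Complexity of
parabolic systems}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{132} (2020),
83--135.

\bibitem{DS} S. Donaldson and S. Sun, \emph{Gromov--Hausdorff limits of
K\"ahler manifolds and algebraic geometry, II}, J. Differential Geom.
\textbf{107} (2017), 327--371.

\bibitem{Ecker} K. Ecker, \emph{Regularity theory for mean curvature flow},
Birkh\"auser, Boston, 2004.

\bibitem{Huisken} G. Huisken, \emph{Asymptotic behavior for singularities of
the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

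\bibitem{Joyce} D. Joyce, \emph{Conjectures on Bridgeland stability for Fukaya
categories of Calabi--Yau manifolds, special Lagrangians, and Lagrangian mean
curvature flow}, EMS Surv. Math. Sci. \textbf{2} (2015), 1--62.

\bibitem{JLT} D. Joyce, Y.-I. Lee and M.-P. Tsui, \emph{Self-similar solutions
and translating solitons for Lagrangian mean curvature flow}, J. Differential
Geom. \textbf{84} (2010), 127--161.

\bibitem{LLS} B. Lambert, J. D. Lotay and F. Schulze, \emph{Ancient solutions
in Lagrangian mean curvature flow}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
\textbf{22} (2021), 1169--1205.

\bibitem{LSS} J. D. Lotay, F. Schulze and G. Sz\'ekelyhidi, \emph{Ancient
solutions and translators of Lagrangian mean curvature flow}, Publ. Math. Inst.
Hautes \'Etudes Sci. \textbf{140} (2024), 1--35.

\bibitem{Neves} A. Neves, \emph{Singularities of Lagrangian mean curvature
flow: zero-Maslov class case}, Invent. Math. \textbf{168} (2007), 449--484.

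\bibitem{Simon} L. Simon, \emph{Asymptotics for a class of non-linear evolution
equations, with applications to geometric problems}, Ann. of Math. (2)
\textbf{118} (1983), 525--571.

\bibitem{TY} R. P. Thomas and S.-T. Yau, \emph{Special Lagrangians, stable
bundles and mean curvature flow}, Comm. Anal. Geom. \textbf{10} (2002),
1075--1113.

\bibitem{White} B. White, \emph{A local regularity theorem for mean curvature
flow}, Ann. of Math. (2) \textbf{161} (2005), 1487--1519.

\bibitem{Yuan} H. Yuan, \emph{Classification of Lagrangian translators with a
two-plane blow-down}, arXiv:2612.14309.

\end{thebibliography}

\end{document}
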